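\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\isom}{\cong}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
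\newcommand{\cV}{{\mathcal V}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\begin{document}

\title[The Clifford algebra and division algebra of a curve]%
{On the Clifford algebra and the division algebra of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Clifford algebra of a binary form, and the algebras attached to genus one curves by Haile, Han, Kuo and Fisher, are special cases of an algebra defined by a curve with a map to the projective line. We describe this algebra for smooth curves of every genus. It is hereditary, prime and residually finite dimensional, and its finitely generated projective modules are classified by the effective divisor classes. We solve its isomorphism problem and compute its outer automorphism group. It embeds in a matrix ring over a division algebra that depends only on the curve, and we prove that this division algebra determines the curve.
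\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $C$ be a curve of genus $g$, and let $\pi : C \to \PP^1$ be a finite morphism of degree $n$, with fibre $H$. These data determine a finitely presented non-commutative algebra $A_\pi$, the {\em Clifford algebra} of $\pi$. For the curve $z^n = f(x,y)$ it is Roby's Clifford algebra of the binary form $f$ \cite{Roby}. For $g=1$ and $n = 2,3,4$ it is the algebra studied by Haile and Han \cite{HH}, Kuo \cite{Kuo} and Fisher \cite{Fisher}. In those cases it is an Azumaya algebra over the punctured Jacobian, and its Brauer class is the class of $C$ in the Weil--Ch\^atelet group.

When $g \ge 2$ there are irreducible representations of unbounded dimension, so no description as an Azumaya algebra is possible. Work on this case has concentrated on the finite dimensional representations, and on an Azumaya quotient of $A_\pi$. In this paper we describe the algebra itself, and show that in every genus it records the curve and its rational points.

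The ground field $K$ is arbitrary. Curves are smooth, projective and geometrically integral, and divisors are defined over $K$. Isomorphisms of algebras and equivalences of categories are $K$-linear.

\begin{Theorem}
\label{thm1}
The algebra $A_\pi$ is left and right hereditary. There is an isomorphism of monoids $D \mapsto P_D$ from the effective divisors on $C$, up to linear equivalence, to the finitely generated projective $A_\pi$-modules, up to isomorphism. It sends $H$ to $A_\pi$. In particular $K_0(A_\pi) \isom \Pic(C)$.
\end{Theorem}

Let $\pi' : C' \to \PP^1$ be a second such morphism, with fibre $H'$.

\begin{Theorem}
\label{thm2}
Suppose $g \ge 1$. The Morita equivalences from $A_\pi$ to $A_{\pi'}$, up to isomorphism, are in natural bijection with the isomorphisms $C \to C'$. The algebras are isomorphic if and only if some isomorphism $C \to C'$ takes the class of $H$ to that of $H'$. The group $\Out(A_\pi)$ of outer automorphisms is the stabiliser in $\Aut(C)$ of the class of $H$.
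\end{Theorem}

For an Azumaya algebra over a domain one obtains a division algebra by inverting central elements. When $g \ge 2$ the centre of $A_\pi$ turns out to be $K$. There is nonetheless a division algebra, obtained by inverting matrices. We write $\ind(C)$ for the least positive degree of a divisor on $C$.

\begin{Theorem}
\label{thm3}
There is a division algebra $\Delta_C$, depending only on $C$, with the following properties.
\begin{enumerate}
\item The algebra $A_\pi$ embeds in $\Mat_{n/\ind(C)}(\Delta_C)$, and this matrix ring is a universal localisation of $A_\pi$.
\item If $L/K$ is algebraic then $\Delta_C \otimes_K L \isom \Mat_{\ind(C)/\ind(C_L)}(\Delta_{C_L})$.
\item The algebra $A_\pi$ is prime, and each of its non-zero elements acts non-trivially on some finite dimensional simple module.
\item If $g \ge 2$ then $A_\pi$ and $\Delta_C$ both have centre $K$.
\end{enumerate}
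\end{Theorem}

Our main result is that the curve can still be recovered after this localisation.

\begin{Theorem}
\label{thm4}
Let $C$ and $C'$ be curves over $K$. Then $\Delta_C \isom \Delta_{C'}$ if and only if $C \isom C'$.
\end{Theorem}

In genus zero this is the classical correspondence between conics and quaternion algebras. In genus one it amounts to the relation between the Weil--Ch\^atelet and Brauer groups made explicit in \cite{Fisher}. The new case is $g \ge 2$, where $\Delta_C$ is an infinite dimensional central division algebra over $K$.

We record two corollaries. The first extends to all genera the criterion for a rational point in \cite[Corollary 1.3]{Fisher}. We call a module {\em absolutely indecomposable} if it is indecomposable over an algebraic closure $\Kbar$ of $K$.

\begin{Corollary}
\label{cor1}
\begin{enumerate}
\item The curve $C$ has a $K$-rational point if and only if $A_\pi$ has an absolutely indecomposable finitely generated projective module. If $g \ge 1$ then the isomorphism classes of such modules are in bijection with $C(K)$.
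\item The algebra $A_\pi$ is an $m \times m$ matrix ring if and only if $H \sim mD$ for some effective divisor $D$.
\item The algebra $A_\pi$ is a domain if and only if $H$ is not linearly equivalent to a sum of two non-zero effective divisors.
\end{enumerate}
\end{Corollary}
\begin{proof}
The formation of $P_D$ commutes with field extension (see Section~\ref{sec:pf1}), and over $\Kbar$ the indecomposable effective classes are those of degree one. So Theorem~\ref{thm1} gives (i). A ring is an $m \times m$ matrix ring if and only if it is a direct sum of $m$ isomorphic left ideals, which gives (ii). By Lemma~\ref{lem:inj} below, a hereditary ring is a domain if and only if it is indecomposable as a module. This gives (iii).
\end{proof}

\begin{Corollary}
\label{cor2}
Let $f$ and $f'$ be binary forms of degree $n \ge 3$ with non-zero discriminant, over a field of characteristic $0$ or greater than $n$. Suppose that $f$ is not $\GL_2(K)$-equivalent to a diagonal form. Then the Clifford algebras of $f$ and $f'$ are isomorphic if and only if $f$ and $f'$ are $\GL_2(K)$-equivalent.
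\end{Corollary}
\begin{proof}
By Theorem~\ref{thm2} the algebras are isomorphic if and only if the plane curves $z^n = f$ and $z^n = f'$ are projectively equivalent. This holds if $f$ and $f'$ are equivalent. Conversely, suppose that $z^n - f'$ is $\GL_3(K)$-equivalent to $c(z^n - f)$ for some $c \in K^\times$. A non-degenerate form of degree at least $3$ is uniquely an orthogonal sum of indecomposable forms \cite{Harrison}. Since $f$ is indecomposable, $z^n$ is equivalent to $cz^n$, and $f'$ is equivalent to $cf$. So $c$ is an $n$th power, and $f'$ is equivalent to $f$.
\end{proof}

Diagonal forms are excluded because Theorem~\ref{thm2} shows that $ax^n + by^n$ and $a^{-1}(x^n - by^n)$ have isomorphic Clifford algebras. The theorem also gives the converse of \cite[Theorem 4.1]{Fisher}: smooth genus one models of the same degree with isomorphic algebras are related by a change of co-ordinates.

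The closest earlier work is as follows. Haile \cite{Haile} showed that the Clifford algebra of a binary cubic is Azumaya. For binary forms of higher degree, Van den Bergh \cite{VdB} identified the finite dimensional representations with certain vector bundles, now called Ulrich bundles. Haile and Tesser \cite{HT} studied the Azumaya quotient cut out by the representations of smallest dimension, and Kulkarni \cite{Kulkarni} showed that its centre is the co-ordinate ring of the complement of a theta divisor. Krashen and Lieblich \cite{KL} defined the Clifford algebra of a finite morphism and extended these results to that setting. As far as we know, for $g \ge 2$ it was not known whether the finite dimensional representations detect all of $A_\pi$, what its centre and projective modules are, or whether it determines $C$. The conjecture in \cite{Fisher} on genus one curves of higher degree is a different question, which we do not pursue.

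Our tools are the perpendicular categories of Geigle and Lenzing \cite{GL}, the universal localisations of Schofield \cite{Schofield}, and a theorem of Faltings \cite{Faltings}. The passage from a hereditary ring with a rank function to a simple artinian ring follows Cohn and Schofield, although we give direct proofs. We obtain $\Delta_C$ by killing the semistable bundles of degree zero. The analogue for the Fargues--Fontaine curve is the division algebra of Colmez and Fontaine; see \cite{Colmez, LeBras, DJL}. Like the theorem of Mumford and Newstead \cite{MN}, Theorem~\ref{thm4} is reduced to the classical Torelli theorem. Here however the moduli spaces are only given up to birational equivalence, and we recover the polarisation from extensions of modules.

In Section~\ref{sec:def} we define $A_\pi$ and interpret all its modules as sheaves on $C$. These sheaves usually have infinite rank, and in Section~\ref{sec:lat} we show how to control them by coherent subsheaves. The four theorems are proved in Sections~\ref{sec:pf1} to~\ref{sec:pf4}. Section~\ref{sec:geom} compares the outcome with the genus one picture.

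\section{The algebra $A_\pi$}
\label{sec:def}

\subsection{Definition}
Let $\alpha,\beta$ be co-ordinates on $\PP^1$. The graded ring $R = \bigoplus_{m \ge 0} H^0(C,\OO(mH))$ is a finite $K[\alpha,\beta]$-algebra. Choose homogeneous generators $y_1, \ldots, y_s$ for this algebra, of degrees $d_1, \ldots, d_s$, and a finite set of homogeneous defining relations. Then $A = A_\pi$ is the associative $K$-algebra on generators $a_{jk}$, subject to the conditions that the expressions
\[ y_j = \sum_{k=0}^{d_j} a_{jk} \alpha^{d_j-k} \beta^k \]
commute and satisfy the defining relations, identically in $\alpha$ and $\beta$.

Thus homomorphisms $A \to B$ correspond to graded $K[\alpha,\beta]$-algebra homomorphisms $R \to B[\alpha,\beta]$. This shows that $A$ is independent of the choices, and agrees with the algebra defined in \cite{KL}. Its formation commutes with extension of the ground field. Since $R$ is commutative we also have $A \isom A^{\op}$.

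\subsection{Binary forms and genus one models}
For the plane curve $z^n = f(x,y)$ the algebra has two generators $a,b$, subject to $(\alpha a + \beta b)^n = f(\alpha,\beta)$. For the double cover $y^2 = f(x,z)$, with $f$ a quartic, we take one generator $y$ of degree $2$. For a genus one normal curve, projected to its last two co-ordinates, $R$ is the homogeneous co-ordinate ring. In this way we obtain the algebras in \cite[Sections 2.2--2.5]{Fisher}.

\subsection{Modules as sheaves}
Modules are left modules unless otherwise stated, and sheaves are quasi-coherent. The category of sheaves on $C$ has $\Ext^2 = 0$, so $\Ext^1$ is right exact in each variable. We write $F_x$ for a stalk and $F|_x$ for a fibre. Let $\cU$ be the category of sheaves $F$ on $C$ with $H^0(F) = H^1(F) = 0$. For finite dimensional modules the following is the correspondence in \cite{VdB, KL}.

\begin{Proposition}
\label{prop:mod}
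The functor $F \mapsto H^0(F(H))$ is an equivalence from $\cU$ to the category of $A$-modules. Under this equivalence, kernels, cokernels, direct sums and $\Ext^1$ of modules agree with those of sheaves. The algebra $A$ is left and right hereditary.
\end{Proposition}
\begin{proof}
An $A$-module structure on a vector space $M$ is the same as a graded $R$-module structure on $M \otimes K[\alpha,\beta]$ extending the action of $K[\alpha,\beta]$. So $A$-modules are equivalent to sheaves $F$ on $C$ such that $\pi_* F \isom M \otimes \OO(-1)$ for some vector space $M$, and then $M = H^0(F(H))$. Such sheaves lie in $\cU$. Conversely, for any sheaf $G$ on $\PP^1$, the resolution of the diagonal by $\OO(-1,-1) \to \OO$ gives an exact sequence
\[ H^0(G) \otimes \OO(-1) \to H^0(G(1)) \otimes \OO \to G(1) \to H^1(G) \otimes \OO(-1). \]
Taking $G = \pi_* F$ shows that every $F \in \cU$ has the required form.

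The formula $\pi_* F = M \otimes \OO(-1)$ shows that $M \mapsto F$ is exact and commutes with direct sums. Since $\cU$ is closed under extensions, the groups $\Ext^1$ agree. Therefore $\Ext^1_A(M,-)$ is right exact for every $M$, and $A$ is left hereditary. Finally $A \isom A^{\op}$.
\end{proof}

From now on we identify $A$-modules with objects of $\cU$. These sheaves are torsion free. The finite dimensional modules are the vector bundles in $\cU$. One of rank $r$ has degree $r(g-1)$, and dimension $nr$ as a module. We note that $\cU$ does not depend on $\pi$.

\begin{Lemma}
\label{lem:inj}
Over a hereditary ring, a non-zero map from an indecomposable projective module to a projective module is injective.
\end{Lemma}
\begin{proof}
The image is projective, so the kernel is a direct summand.
\end{proof}

\section{Lattices}
\label{sec:lat}

Let $\cS$ be the category of semistable vector bundles of degree zero on $C$, including the zero bundle. Let $\cN \subset \cS$ consist of the iterated extensions of $\OO$. In this section $\cT$ denotes either $\cN$ or $\cS$. It is closed under kernels, cokernels and extensions of sheaves, and is an abelian category in which every object has finite length. We put
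\[ \cT^\perp = \{ F : \Hom(T,F) = \Ext^1(T,F) = 0 \text{ for all } T \in \cT \}. \]
Thus $\cN^\perp = \cU$. The vanishing of $\Hom(T,-)$ passes to subsheaves, and that of $\Ext^1(T,-)$ passes to quotients. So $\cT^\perp$ is closed under images, and hence under kernels and cokernels. It is also closed under extensions and direct sums.

We say that a sheaf is {\em ind-$\cT$} if each of its coherent subsheaves is contained in a subsheaf belonging to $\cT$.

\begin{Lemma}
\label{lem:ind}
The ind-$\cT$ sheaves are closed under kernels, images, cokernels and extensions. If $N$ is ind-$\cT$ and $F \in \cT^\perp$ then $\Hom(N,F) = \Ext^1(N,F) = 0$.
\end{Lemma}
\begin{proof}
Let $f : N \to N'$ be a map of ind-$\cT$ sheaves, and let $T \subset N$ and $T' \subset N'$ denote subsheaves in $\cT$. Each $T$ maps into some $T'$, so $\ker(f|_T)$ and $f(T)$ belong to $\cT$. This deals with the kernel and image. Given $T'$, the coherent sheaf $T' \cap f(N)$ equals $T' \cap f(T)$ for some $T$. It is an intersection of two objects of $\cT$ inside a third, and so belongs to $\cT$. Therefore the image of $T'$ in the cokernel belongs to $\cT$.

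The functor $\Ext^1(T,-) = H^1(T^\vee \otimes -)$ commutes with direct limits. So an extension of $T$ by $N'$ is a directed union of extensions of $T$ by subsheaves $T'$. This gives closure under extensions.

Clearly $\Hom(N,F)=0$. An extension of $N$ by $F$ has a unique splitting over each $T \subset N$, and by uniqueness these splittings glue.
\end{proof}

A {\em $\cT$-lattice} in $F \in \cT^\perp$ is a coherent subsheaf $G$ such that $F/G$ is ind-$\cT$. It is a vector bundle, since $F$ is torsion free. By Lemma~\ref{lem:ind}, restriction gives
\begin{equation}
\label{eqn:res}
\Hom(F,F') = \Hom(G,F'), \qquad \Ext^1(F,F') = \Ext^1(G,F')
\end{equation}
for all $F' \in \cT^\perp$. In particular $G$ determines $F$.

\begin{Lemma}
\label{lem:lat}
\begin{enumerate}
\item A vector bundle $G$ is a $\cT$-lattice in some $F \in \cT^\perp$ if and only if $\Hom(T,G) = 0$ for all $T \in \cT$.
\item If $G$ is a lattice in $F$, then every coherent subsheaf of $F$ lies in a lattice containing $G$. If $G \subset G'$ are lattices then $G'/G \in \cT$.
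\item Let $f : F \to F'$ be a map in $\cT^\perp$ with image $I$. Let $G$ and $G'$ be lattices in $F$ and $F'$ with $f(G) \subset G'$. Then $I \cap G'$ is a lattice in $I$, and $G'/(I \cap G')$ is a lattice in $F'/I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The condition is clearly necessary. Let $G$ be any sheaf satisfying it. For each simple object $T$ of $\cT$, up to isomorphism, choose a basis $I_T$ for $\Ext^1(T,G)$ over the division algebra $\End(T)$. These classes define an extension
\[ 0 \to G \to G^+ \to \textstyle\bigoplus_T T^{(I_T)} \to 0. \]
For each simple $T$ the connecting map to $\Ext^1(T,G)$ is bijective. So $\Hom(T,G^+) = 0$, and $\Ext^1(T,G) \to \Ext^1(T,G^+)$ is zero. The union $F$ of $G \subset G^+ \subset G^{++} \subset \cdots$ therefore lies in $\cT^\perp$, and $F/G$ is ind-$\cT$ by Lemma~\ref{lem:ind}.

(ii) The inverse image in $F$ of any subsheaf of $F/G$ belonging to $\cT$ is a lattice. This gives the first statement. For the second, $G'/G$ is coherent, and is the kernel of $F/G \to F/G'$.

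(iii) The two quotients in question are the image and cokernel of $F/G \to F'/G'$.
\end{proof}

By (ii), if $F$ has a $\cT$-lattice $G$ then $d(F) = -\deg G$ is independent of $G$. If $\cT = \cN$ then so is the class
\[ c(F) = (\det G)^{-1} \in \Pic(C). \]
Both invariants are additive on direct sums.

\section{Proof of Theorem~\ref{thm1}}
\label{sec:pf1}

For a divisor $D > 0$ let $P_D \in \cU$ be the module with $\cN$-lattice $\OO(-D)$, and put $P_0 = 0$. This module depends only on the class of $D$, and its formation commutes with field extension. For $F \in \cU$ and $D \ge 0$, the sequence $0 \to F \to F(D) \to F(D)|_D \to 0$ and \eqref{eqn:res} give
\begin{equation}
\label{eqn:PD}
\begin{aligned}
\Hom(P_D,F) &= H^0(F(D)) \isom H^0(F|_D), \\
\Ext^1(P_D,F) &= H^1(F(D)) = 0,
\end{aligned}
\end{equation}
naturally in $F$. So $P_D$ is projective. Also $P_H \isom A$, since both represent the forgetful functor $F \mapsto H^0(F(H))$.

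By Yoneda's lemma, a short exact sequence of additive functors on $\cU$ splits if its last term is representable. Applying this to
\[ 0 \to H^0(F(D)) \to H^0(F(D+D')) \to H^0(F(D+D')|_{D'}) \to 0 \]
shows that $P_{D+D'} \isom P_D \oplus P_{D'}$. Given $D$ there exist $m$ and $D' \ge 0$ with $D + D' \sim mH$. So $P_D$ is a summand of $A^m$, and is finitely generated. Since $c(P_D) = \OO(D)$, the module $P_D$ determines the class of $D$.

It remains to show that every finitely generated projective module $P$ is of this form. We write $P$ as the image of a map $A^m \to A^m$. By Lemma~\ref{lem:lat} there is a lattice $G'$ in $A^m$, containing $\OO(-H)^m$, such that $G = P \cap G'$ is a lattice in $P$. Since $G'/\OO(-H)^m \in \cN$, the bundle $G'$ has a filtration whose quotients are $\OO(-H)$ or $\OO$. Intersecting with $G$ gives a filtration whose non-zero quotients are of the form $\OO(-D_j)$ with $D_j \ge 0$. We have $\Ext^1(\OO(-D_j),F) = 0$ for all $F \in \cU$. So the functor $\Hom(P,-) = \Hom(G,-)$ on $\cU$ is an iterated extension of the functors $\Hom(P_{D_j},-)$. These extensions split, and so $P \isom P_D$ where $D = \sum D_j$.

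The group completion of the monoid of effective classes is $\Pic(C)$. Together with Proposition~\ref{prop:mod} this proves Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}
\label{sec:pf2}

Let $A' = A_{\pi'}$, and let $\cU'$ be its category of modules. An isomorphism $\sigma : C \to C'$ gives an equivalence $\sigma_* : \cU \to \cU'$. We prove the following more precise statement.

\begin{Theorem}
\label{thm2:alt}
If $g \ge 1$ then every equivalence $\Phi : \cU \to \cU'$ is isomorphic to $\sigma_*$ for a unique isomorphism $\sigma : C \to C'$.
\end{Theorem}

This implies Theorem~\ref{thm2}. Indeed, isomorphisms $A \to A'$ up to inner automorphisms correspond to isomorphism classes of equivalences $\Phi$ with $\Phi(A) \isom A'$. By Theorem~\ref{thm1} we have $\sigma_* P_H \isom P_{H'}$ if and only if $\sigma_* H \sim H'$.

\subsection{Construction of $\sigma$}
The equivalence $\Phi$ is given by tensoring with an invertible bimodule. So it extends to equivalences $\Phi_L$ for all fields $L \supset K$, compatibly with $K$-embeddings of fields. By Theorem~\ref{thm1} the absolutely indecomposable finitely generated projective $A_L$-modules are the $P_x$ for $x \in C(L)$. Since $g \ge 1$ they are pairwise non-isomorphic. There are infinitely many of them over $\Kbar$, and so $C'$ also has positive genus. The rule $\Phi_L(P_x) \isom P_{s_L(x)}$ now defines bijections $s_L : C(L) \to C'(L)$, natural in $L$.

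Let $L = K(C)$ and let $\eta \in C(L)$ be the generic point. The point $s_L(\eta)$ is a morphism $\sigma : C \to C'$. If it were constant then it would come from $C'(K)$, and $\eta$ would come from $C(K)$. So it is non-constant. In the same way $\Phi^{-1}$ gives $\tau : C' \to C$. Naturality for the embedding $\sigma^* : K(C') \to K(C)$ shows that $\tau \sigma$ is the identity. By symmetry $\sigma$ is an isomorphism. Applied to the equivalence induced by an isomorphism of curves, this construction returns that isomorphism. This proves the uniqueness statement.

\subsection{Equivalences fixing the generic point}
Composing $\Phi$ with the inverse of $\sigma_*$, we may assume that $\cU' = \cU$ and $\Phi_L(P_\eta) \isom P_\eta$. We must show that $\Phi$ is isomorphic to the identity. By \eqref{eqn:PD} the space $\Hom(P_\eta,F_L)$ is the generic stalk of $F$. So there are $L$-linear isomorphisms
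\[ \theta : F_\eta \to (\Phi F)_\eta, \]
natural in $F \in \cU$.

Let $x \in C$ be a closed point, with local ring $\OO_x$, uniformiser $t$ and residue field $k$. Let $\cA \in \cU$ be the sheaf corresponding to the module $A$. The stalks $\Lambda = \cA_x$ and $\Lambda' = (\Phi \cA)_x$ are right $A \otimes \OO_x$-modules. They are finitely generated, because $F(H)$ is generated by its global sections for every $F \in \cU$, and $A$ and $\Phi(A)$ are finitely generated right $A$-modules. Let $P$ be the projective $A_k$-module attached to $x$, viewed as a point of $C(k)$. By \eqref{eqn:PD},
\[ \Lambda/t\Lambda \isom \Hom(P,A_k), \qquad \Lambda'/t\Lambda' \isom \Hom(\Phi_k^{-1} P,A_k). \]
Both are therefore non-zero indecomposable projective right $A_k$-modules.

By naturality $\theta$ is an isomorphism of right $A \otimes L$-modules $\Lambda[1/t] \to \Lambda'[1/t]$. By finite generation there are integers $a,b$ with $t^a \theta(\Lambda) \subset \Lambda'$ and $t^b \theta^{-1}(\Lambda') \subset \Lambda$. Any such integers satisfy $a + b \ge 0$, since $\Lambda \ne t\Lambda$. We may therefore take $a$ and $b$ minimal. Then $t^a \theta$ and $t^b \theta^{-1}$ are non-zero modulo $t$. By Lemma~\ref{lem:inj} their composite $t^{a+b}$ is also non-zero modulo $t$. So $a+b=0$ and $t^a \theta(\Lambda) = \Lambda'$. Every $F \in \cU$ is a quotient of a direct sum of copies of $\cA$, and it follows that
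\[ t^a \theta(F_x) = (\Phi F)_x \quad \text{ for all } F \in \cU. \]

Away from $H$, one finite set of rational sections generates $\Lambda$ for every $x$, and likewise for $\Lambda'$. The images of these sections under $\theta$ and $\theta^{-1}$ are regular at almost all points. So for almost all $x$ we have $a,b \le 0$, and hence $a = 0$. A torsion free sheaf is determined by its stalks inside its generic stalk. Therefore $\theta$ gives a natural isomorphism $F \otimes \cL \isom \Phi F$, for a line bundle $\cL$ independent of $F$.

In particular $F \otimes \cL$ has no cohomology for every $F \in \cU$. If $H^0(\cL^{-1}) = 0$ then by Lemma~\ref{lem:lat}(i) the bundle $\cL^{-1}$ embeds in some $F \in \cU$, and so $H^0(F \otimes \cL) \ne 0$. Hence $\cL \isom \OO(-D)$ for some $D \ge 0$. Now
\[ \Hom(P_D,F) \isom H^0(F|_D) \isom H^1(F(-D)) = 0 \]
for all $F \in \cU$. So $P_D = 0$ and $D=0$. This proves Theorem~\ref{thm2:alt}.

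\section{Proof of Theorem~\ref{thm3}}
\label{sec:pf3}

\subsection{Universal localisation}
\label{sec:loc}
Let $S \in \cS$. Choose $m \ge 1$ such that $S(-mH)$ embeds in a trivial bundle. We pull back the sequence $0 \to \OO(-m-1)^m \to \OO(-m)^{m+1} \to \OO \to 0$ from $\PP^1$ and tensor with $S$, to obtain $0 \to G_1 \to G_0 \to S \to 0$. Each $G_j$ has no sections, and so is an $\cN$-lattice in a module $M_j$. Since $G_j$ embeds in a trivial bundle, $\Ext^1(G_j,-)$ vanishes on $\cU$, and so $M_j$ is projective. Since $\Hom(G_j,-)$ commutes with direct sums, $M_j$ is finitely generated. The induced map $\varphi_S : M_1 \to M_0$ gives exact sequences
\[ 0 \to \Hom(S,F) \to \Hom(M_0,F) \to \Hom(M_1,F) \to \Ext^1(S,F) \to 0 \]
for all $F \in \cU$.

For a set $\Sigma$ of objects of $\cS$, let $A_\Sigma$ be the universal localisation of $A$ at the maps $\varphi_S$ for $S \in \Sigma$; see \cite[Chapter 4]{Schofield}. It is obtained by writing each $\varphi_S$ as a matrix between summands of free modules, and adjoining the entries of an inverse. Its modules form the full subcategory of those $A$-modules $F$ for which each $\Hom(\varphi_S,F)$ is bijective. This is the category
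\[ \cU_\Sigma = \{ F \in \cU : \Hom(S,F) = \Ext^1(S,F) = 0 \text{ for all } S \in \Sigma \}, \]
which is closed under extensions. A universal localisation of $A$ is determined by its category of modules.

From now on $\Sigma$ denotes a finite set, so that $A_\Sigma$ is a finitely presented algebra. We write $Q = \varinjlim A_\Sigma$ for the localisation at all the $\varphi_S$. The category of $Q$-modules is $\cV = \cS^\perp$.

\begin{Lemma}
\label{lem:AQ}
The $Q$-module $Q$ has $\cS$-lattice $\OO(-H)$, and $A \to Q$ is injective.
\end{Lemma}
\begin{proof}
The object of $\cV$ with $\cS$-lattice $\OO(-H)$ represents the forgetful functor, so it is $Q$. As a map of sheaves, $A \to Q$ restricts to the identity on $\OO(-H)$. Its kernel is therefore isomorphic to the kernel of $A/\OO(-H) \to Q/\OO(-H)$. This is an ind-$\cS$ subsheaf of an ind-$\cN$ sheaf. If it were non-zero it would contain a simple object of $\cS$, necessarily $\OO$. But sheaves in $\cU$ have no sections.
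\end{proof}

\subsection{The division algebra}
Semistability is unchanged by extension of the ground field \cite[Section 1.3]{HL}.

\begin{Lemma}
\label{lem:ss}
\begin{enumerate}
\item Let $L/K$ be algebraic, and let $S$ be a semistable bundle of degree zero on $C_L$. Then $S$ is both a subsheaf and a quotient of $(S_0)_L$ for some $S_0 \in \cS$.
\item A vector bundle $G$ on $C$, all of whose subsheaves have degree at most zero, embeds in an object of $\cS$.
\item If $G$ is a vector bundle with $\Hom(S,G) = 0$ for all $S \in \cS$, then all non-zero subsheaves of $G$ have negative degree.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The bundle $S$ comes from a bundle $S_1$ over a finite subextension $L_1$. Let $S_0$ be the direct image of $S_1$ on $C$. Then $(S_0)_{\Kbar}$ is filtered by base changes of $S_1$ along embeddings $L_1 \to \Kbar$, so $S_0 \in \cS$. We have $(S_0)_L = S_1 \otimes_{L_1} (L_1 \otimes_K L)$. The artinian ring $L_1 \otimes_K L$ has its residue field $L$ both as a quotient and as a submodule.

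(ii) First suppose $K = \Kbar$. We use induction on $-\deg G$. If $\deg G = 0$ then $G \in \cS$. Otherwise let $G^0$ be the part of slope zero in the Harder--Narasimhan filtration, possibly zero. The non-zero subsheaves of $G/G^0$ have degree at most $-1$. Choose a point $x$ with uniformiser $t$, and $v \in G_x$ whose image in $G|_x$ lies outside $G^0|_x$. Let $G' \supset G$ be obtained by adjoining $t^{-1}v$ at $x$. Then $G'/G^0$ is a vector bundle containing $G/G^0$ with colength one. So its subsheaves have degree at most zero, and the same is true of $G'$. Since $\deg G' = \deg G + 1$ we are done by induction.

For general $K$ we obtain $G_{L_1} \subset S_1$ over a finite extension $L_1$. Then $G$ embeds in the direct image of $S_1$, which belongs to $\cS$ as in (i).

(iii) Otherwise $G$ has a non-zero semistable subsheaf $W$ with $\deg W \ge 0$. By (ii) there is an embedding $W^\vee \to S$ with $S \in \cS$. Its dual gives a non-zero map $S^\vee \to G$.
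\end{proof}

By (i), a sheaf on $C_L$ that is orthogonal to all the $(S_0)_L$ is orthogonal to all semistable bundles of degree zero on $C_L$. Hence the formation of $Q$ commutes with algebraic field extensions.

\begin{Proposition}
\label{prop:Q}
The ring $Q$ is simple artinian, of length $n/\ind(C)$.
\end{Proposition}
\begin{proof}
Let $F$ be a non-zero finitely presented $Q$-module. By Lemmas~\ref{lem:lat} and~\ref{lem:AQ} it has an $\cS$-lattice $G$, and $G \ne 0$ by \eqref{eqn:res}. Lemma~\ref{lem:ss} shows that $d(F) > 0$, and that $G$ embeds in some $S \in \cS$. For $F' \in \cV$ the group $\Ext^1(F,F') = \Ext^1(G,F')$ is a quotient of $\Ext^1(S,F') = 0$. So $F$ is projective.

It follows that every finitely generated left ideal of $Q$ is a direct summand. Since $d$ is additive and positive, and $d(Q) = n$, chains of such ideals have length at most $n$. So every left ideal is finitely generated, and $Q$ is semisimple artinian.

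To show that $Q$ is simple we may assume $K = \Kbar$. For $x \in C(K)$ the module $V_x = Q \otimes_A P_x$ represents $F \mapsto H^0(F(x))$ on $\cV$. So it has $\cS$-lattice $\OO(-x)$, and it is simple because $d(V_x)=1$. By Theorem~\ref{thm1}, $Q$ is a direct sum of such modules. We have $\Hom(V_x,V_y) \isom V_y|_x$. This contains the fibre of $\OO(-y)$, since $V_y/\OO(-y)$ is torsion free. So the $V_x$ are all isomorphic, and $Q$ is simple.

We return to general $K$. All values of $d$ are multiples of $\ind(C)$. A line bundle of degree $-\ind(C)$ is an $\cS$-lattice in some $V \in \cV$. This module is finitely generated, since it is projective and $\Hom(V,-)$ commutes with direct sums. As $d(V) = \ind(C)$, it is the simple module, and the length of $Q$ is as stated.
\end{proof}

We define $\Delta_C = \End(V)^{\op}$, where $V$ is the simple object of $\cV$. The category $\cV$ depends only on $C$, and $Q \isom \Mat_{n/\ind(C)}(\Delta_C)$. With Lemma~\ref{lem:AQ} and the remark on field extensions, this proves Theorem~\ref{thm3}(i) and (ii).

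\subsection{Finite dimensional modules}
To show that $A$ is prime we may assume $K = \Kbar$. Then $A$ is a direct sum of modules $P_x$. As above $\Hom(P_x,P_y) \isom P_y|_x$ is non-zero for all $x$ and $y$. By Lemma~\ref{lem:inj}, a composite of non-zero maps between such modules is non-zero. Hence for non-zero endomorphisms $a,b$ of the module $A$ there is an endomorphism $e$ with $aeb \ne 0$. So $A$ is prime.

We now use the following theorem of Faltings \cite{Faltings}; see also \cite{Seshadri}. {\em If $W$ is a semistable bundle on a curve over an algebraically closed field, then there is a non-zero vector bundle $F$ with $H^0(W \otimes F) = H^1(W \otimes F) = 0$.} Taking $W = \OO \oplus \bigoplus_{S \in \Sigma} S^\vee$ gives the next lemma.

\begin{Lemma}
\label{lem:falt}
For each finite $\Sigma$ the algebra $A_\Sigma \otimes \Kbar$ has a non-zero finite dimensional module.
\end{Lemma}

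Such a module is defined over a finite extension of $K$, so $A_\Sigma$ also has a non-zero finite dimensional module $F$. Any $A$-submodule $F_1 \subset F$ lies in $\cU_\Sigma$. Indeed for $S \in \Sigma$ we have $\Hom(S,F_1) = 0$, and $\chi(S^\vee \otimes F_1) = 0$ by Riemann--Roch. So we may take $F$ simple as an $A$-module.

Let $0 \ne a \in A$. Since $A \subset Q$ and $Q$ is simple, we have $1 \in QaQ$. So $1 \in A_\Sigma a A_\Sigma$ for some $\Sigma$, and then $a$ acts non-trivially on every non-zero $A_\Sigma$-module. This proves Theorem~\ref{thm3}(iii).

\subsection{The centre}
Suppose $g \ge 2$. Left multiplication on $Q$ by a central element of $A$ is $A$-linear, and hence $Q$-linear. So the centre of $A$ lies in that of $Q$. It suffices to show that the latter is $K$, and for this we may assume $K = \Kbar$.

Let $z \in Q$ be central. For suitable $\Sigma$ it lifts to an element of $A_\Sigma$, again denoted $z$, that commutes with the generators of $A$. Then $z$ acts as an endomorphism of every object of $\cU_\Sigma$. On a finite dimensional simple object $F$ it acts as a scalar $\lambda_F$. If $F_1$ and $F_2$ are two such objects, of ranks $r_1$ and $r_2$, then
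\[ \dim \Hom(F_1,F_2) - \dim \Ext^1(F_1,F_2) = (1-g) r_1 r_2 < 0. \]
So there is a non-split extension of $F_1$ by $F_2$, and it lies in $\cU_\Sigma$. If $\lambda_{F_1} \ne \lambda_{F_2}$ then the eigenspaces of $z$ would split it. Hence $\lambda = \lambda_F$ is independent of $F$, and $z - \lambda$ is not invertible on any non-zero finite dimensional $A_\Sigma$-module.

If $z \ne \lambda$ in $Q$, then $z - \lambda$ is a unit in $Q$, since the centre of a simple ring is a field. It is then a unit in $A_{\Sigma'}$ for some $\Sigma' \supset \Sigma$, contradicting Lemma~\ref{lem:falt}. This completes the proof of Theorem~\ref{thm3}.

\section{Proof of Theorem~\ref{thm4}}
\label{sec:pf4}

Suppose that $\Delta_C \isom \Delta_{C'}$. Composing with self-maps of $\PP^1$, we may choose $\pi$ and $\pi'$ whose degrees satisfy $n/\ind(C) = n'/\ind(C')$. Then $Q \isom Q'$. Comparing lengths over $\Kbar$ gives $n = n'$.

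\subsection{Schemes of representations}
\label{sec:rep}
For a finitely presented algebra $B$, let $\Rep_N(B)$ be the affine scheme of homomorphisms $B \to \Mat_N$. Let $N = nr$ and $X = \Rep_N(A)$, and suppose that $X$ is non-empty. Each $\Rep_N(A_\Sigma)$ is an open subscheme of $X$, being the locus where certain maps of vector bundles are invertible.

If $T$ is a commutative $K$-algebra, then $A \otimes T$-modules are objects of $\cU$ with an action of $T$. They form a full subcategory, closed under extensions, of the sheaves on $C_T$. In this way $X$ parametrises vector bundles $F$ of rank $r$ with no cohomology, together with a basis of $H^0(F(H))$; see also \cite[Section 3]{KL}. So $X$ is a $\GL_N$-torsor over an open part of the stack of bundles of rank $r$ and degree $r(g-1)$. This stack is smooth and geometrically irreducible, of dimension $r^2(g-1)$, and for $g \ge 2$ its general point is stable. (See for example \cite{Hoffmann}.)

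Let $J$ be the Jacobian of $C$, and let $Y$ be the component of the Picard scheme in degree $r(g-1)$. The determinant map
\[ \delta : X \to Y \]
is smooth, since the trace $H^1(F^\vee \otimes F) \to H^1(\OO)$ is surjective. Over an algebraically closed field, the globally generated bundle $F(H)$ has a trivial subbundle of rank $r-1$. So $F$ is an extension of $(\det F)((r-1)H)$ by $\OO(-H)^{r-1}$. Each non-empty geometric fibre of $\delta$ is therefore the image of a $\GL_N$-torsor over an open subset of a vector space of extensions. It follows that these fibres are integral, and that every rational map from one of them to an abelian variety is constant. In particular $K(Y)$ is algebraically closed in $K(X)$.

We use the same notation, with primes, for $C'$.

\subsection{Spreading out}
The rings $Q$ and $Q'$ are direct limits of finitely presented algebras. So the isomorphism between them, and its inverse, lift to homomorphisms
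\[ B_0 = A' \longrightarrow B_1 = A_{\Sigma_1} \longrightarrow B_2 = A'_{\Sigma_2} \longrightarrow B_3 = A_{\Sigma_3} \]
such that $B_0 \to B_2$ and $B_1 \to B_3$ are the localisation maps. Let $\Psi$ denote restriction of scalars from $B_3$ to $B_0$.

\begin{Lemma}
\label{lem:ext}
Let $T$ be a commutative $K$-algebra, and let $F_1,F_2$ be $B_3 \otimes T$-modules. For $j = 0,1$ the functor $\Psi$ induces $T$-linear isomorphisms
\[ \Ext^j_{C_T}(F_1,F_2) \isom \Ext^j_{C'_T}(\Psi F_1,\Psi F_2), \]
compatible with localisation of $T$.
\end{Lemma}
\begin{proof}
Let $E_i = \Ext^j_{B_i \otimes T}(F_1,F_2)$. Restriction of scalars gives maps $E_3 \to E_2 \to E_1 \to E_0$. The modules over each $B_i \otimes T$ form a full subcategory, closed under extensions, of the sheaves on $C_T$ or $C'_T$. So $E_3$ and $E_0$ are the groups in the statement, and the maps $E_3 \to E_1$ and $E_2 \to E_0$ are bijective. Hence $E_2 \to E_1$ is bijective, and so are the other two maps.
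\end{proof}

By Lemma~\ref{lem:falt} we may choose $r$ such that $U = \Rep_N(B_3)$ is non-empty. In the sequence
\[ U \to \Rep_N(B_2) \to \Rep_N(B_1) \to \Rep_N(B_0) = X' \]
all the schemes are integral, and each composite of two consecutive maps is an open immersion. The last two maps are therefore dominant, and hence birational. So $\Psi : U \to X'$ is birational. It is also $\PGL_N$-equivariant.

By Section~\ref{sec:rep} the map $\delta' \Psi$ is constant on the geometric generic fibre of $\delta$. So it factors as $u \delta$ for a rational map $u$ from $Y$ to $Y'$, defined over $K$. The same argument applied to $\Psi^{-1}$ shows that $u$ is birational. Since $Y$ and $Y'$ are torsors under abelian varieties, $u$ is an isomorphism. It satisfies $u(y + a) = u(y) + u_0(a)$ for an isomorphism of abelian varieties $u_0 : J \to J'$ over $K$. In particular $C'$ has genus $g$. We now treat the cases $g \ge 2$, $g=1$ and $g=0$ in turn.

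\subsection{Curves of genus at least two}
We use Torelli's theorem in the form given by Serre \cite{Serre}: {\em over any field, two curves of genus at least two are isomorphic if their canonically polarised Jacobians are isomorphic.} It is therefore enough to show that $u_0$ respects the polarisations. For this we may assume $K = \Kbar$. We shrink $U$ so that it consists of stable bundles.

Let $\cP$ be a Poincar\'e bundle on $C \times Y$. We define $\rho : J \to \Pic^0(Y) = J^\vee$ by
\begin{equation}
\label{eqn:rho}
\rho \Big( \sum m_x x \Big) = \bigotimes (\cP|_{x \times Y})^{m_x}.
\end{equation}
Up to a sign, which is the same for all curves, this is the canonical polarisation \cite[Section 6]{Milne}. We must show that $\rho = u_0^\vee \rho' u_0$.

Let $\cF$ be the universal bundle on $C \times U$, and let $p : C \times U \to U$ be the projection. For a vector bundle $G$ on $C$ we put
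\[ \lambda(G) = \big( \det Rp_*(G^\vee \otimes \cF) \big)^{-1} \in \Pic(U). \]
This defines a homomorphism $\lambda : K_0(C) \to \Pic(U)$. The class $[\OO] - [\OO(-x)]$ of the skyscraper sheaf at $x$ is sent to $\det \cF|_{x \times U}$. A class in $K_0(C)$ is determined by its rank and determinant. Also $\det \cF$ agrees with the pull back of $\cP$, up to a line bundle from $U$. So for $F_1,F_2 \in U(K)$ we have
\begin{equation}
\label{eqn:lam}
\lambda(F_1) \otimes \lambda(F_2)^{-1} = \delta^* \rho(a), \quad \text{ where } a = \delta(F_1) - \delta(F_2).
\end{equation}
We define $\lambda' : K_0(C') \to \Pic(U)$ in the same way, using the bundle $\Psi \cF$ on $C' \times U$. Since $\delta' \Psi = u \delta$, we have
\begin{equation}
\label{eqn:lam'}
\lambda'(\Psi F_1) \otimes \lambda'(\Psi F_2)^{-1} = \delta^* \big( u_0^\vee \rho' u_0 (a) \big).
\end{equation}

\begin{Lemma}
\label{lem:det}
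If $F_1 \in U(K)$ then $\lambda(F_1) = \lambda'(\Psi F_1)$.
\end{Lemma}
\begin{proof}
Let $U_1 \subset U$ be the open set of $F$ with $\Hom(F_1,F) = 0$. By stability its complement lies in the $\PGL_N$-orbit of $F_1$, which has codimension $r^2(g-1) + 1 \ge 2$. Since $U$ is smooth, $\Pic(U) = \Pic(U_1)$.

Over $U_1$ the complex $Rp_*(F_1^\vee \otimes \cF)$ is a vector bundle placed in degree one, and $\lambda(F_1)$ is the determinant of this bundle. Its sections over an affine open set with co-ordinate ring $T$ are $\Ext^1_{C_T}(F_1 \otimes T, \cF_T)$. By Lemma~\ref{lem:ext} with $j=0$ the same description applies to $\lambda'(\Psi F_1)$. By Lemma~\ref{lem:ext} with $j=1$ the two vector bundles on $U_1$ are isomorphic.
\end{proof}

\begin{Lemma}
\label{lem:ker}
The kernel of $\delta^* : \Pic(Y) \to \Pic(U)$ is finitely generated.
\end{Lemma}
\begin{proof}
Choose a normal projective variety $\overline{U}$, containing $U$ as an open set, on which $\delta$ extends to a morphism. Since $Y$ is normal, and $K(Y)$ is algebraically closed in $K(U)$, we have $\delta_* \OO_{\overline{U}} = \OO_Y$. So $\Pic(Y)$ embeds in $\Pic(\overline{U})$, and hence in the divisor class group of $\overline{U}$. The classes that become trivial on $U$ are generated by the finitely many prime divisors in $\overline{U} \setminus U$.
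\end{proof}

Every $a \in J(K)$ is a difference of two points of the dense open set $\delta(U) \subset Y$. So by \eqref{eqn:lam}, \eqref{eqn:lam'} and Lemma~\ref{lem:det}, the homomorphism $\rho - u_0^\vee \rho' u_0$ maps $J(K)$ into the kernel of $\delta^*$. Its image is divisible, and by Lemma~\ref{lem:ker} it is finitely generated. So it is zero. This proves Theorem~\ref{thm4} when $g \ge 2$.

\subsection{Curves of genus one}
Here we may take $r = 1$. Indeed, over $\Kbar$, a line bundle of degree zero lies in $\cU_{\Sigma_3}$ provided it is not one of the finitely many Jordan--H\"older factors of the bundles in $\Sigma_3 \cup \{\OO\}$. Then $Y = J$, and $\delta$ is a $\PGL_n$-torsor over $J \setminus \{0\}$. Its Brauer class is the restriction of the class $b_C \in \Br(J)$ obstructing the existence of a Poincar\'e bundle on $C \times J$. Since $\Psi$ is equivariant, and $\Br(J)$ embeds in $\Br(K(J))$, we have $u^* b_{C'} = b_C$.

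The rest is standard; compare \cite{CK, KL}. Let $K^s$ be a separable closure of $K$, let $x \in C(K^s)$, and let $\cP$ be the Poincar\'e bundle over $K^s$ that is trivial along $x \times J$. Its conjugate by a Galois automorphism $\gamma$ is $\cP \otimes \rho(\gamma x - x)^{-1}$, with $\rho$ as in \eqref{eqn:rho}. So $b_C$ is split by $K^s$, and its image in $H^1(K,\Pic J_{K^s}) = H^1(K,J)$ is $\pm [C]$. Translations act trivially on $\Pic^0$. It follows that $u_0$ takes $[C]$ to $\pm [C']$, and so $C \isom C'$.

\subsection{Curves of genus zero}
Here $\cS$ consists of the trivial bundles, so $Q = A$. Over $\Kbar$ the objects of $\cU$ are the direct sums of copies of $\OO_{\PP^1}(-1)$. So $A$ is a central simple algebra of degree $n$. A field $L$ splits $A$ if and only if $C_L$ has a line bundle of degree $-1$, equivalently $C(L) \ne \emptyset$. Hence each of the conics $C$ and $C'$ has a point over the function field of the other. By the theorem of Witt and Amitsur \cite[Theorem 5.4.1]{GS}, the kernel of $\Br(K) \to \Br(K(C))$ is generated by the class of $C$. So the two conics have the same Brauer class, and are isomorphic. This completes the proof of Theorem~\ref{thm4}.

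\section{Geometric interpretation}
\label{sec:geom}

Suppose that $C$ has a rational point $x$, and put $B = \End(P_x)^{\op}$. For $m$ large, $A$ is a summand of $P_{mx} = P_x^m$. So $B$ is Morita equivalent to $A$. It is a hereditary domain by Lemma~\ref{lem:inj}. A bundle $F \in \cU$ corresponds to the $B$-module $F|_x$. The one dimensional $B$-modules are therefore the line bundles of degree $g-1$ with no sections, that is, the points of $\Pic^{g-1}(C)$ outside the theta divisor.

Thus $B$ plays the part taken in \cite{Fisher} by the co-ordinate ring of the punctured Jacobian, and $\Delta_C$ plays the part of its function field. For that Dedekind domain, Theorem~\ref{thm1} is the classification of projective modules by rank and ideal class. The class of an ideal is computed in general by the following formula.

\begin{Proposition}
Let $F \in \cU$ be a vector bundle, and let $P_D \to F$ be a surjection. Its kernel is isomorphic to $P_{D'}$ where $\OO(D') \isom (\det F)(D)$.
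\end{Proposition}
\begin{proof}
The kernel $I$ has finite codimension in a finitely generated module over a finitely generated algebra. So it is finitely generated, and it is projective since $A$ is hereditary. Lemma~\ref{lem:lat}(iii), applied to a map $A^m \to P_D$ with image $I$, gives $c(P_D) = c(I) \otimes c(F)$. The bundle $F$ is a lattice in itself, so $c(F) = (\det F)^{-1}$. We conclude by Theorem~\ref{thm1}.
\end{proof}

If $F$ is a line bundle and $D = x$, then $D'$ is the unique effective divisor of degree $g$ in the class of $F(x)$. So passing from a character of $B$ to its kernel carries out Jacobi inversion.

\end{document}
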